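\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\title{On exact and efficient falsification of the binary instrumental variable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary instrumental variable model can be falsified by testing four inequalities. It is known that testing each at level $\alpha/2$ gives asymptotic size at most $\alpha$. We prove that this bound holds in finite samples, and then remove the avoidable loss of power caused by halving the level. We give an explicit p-value, built from Fisher's exact test, that is valid for all sample sizes and any number of treatment levels, and is never larger than the doubled Fisher p-value. When one inequality is close to binding, the resulting test has the limiting power of the best level-$\alpha$ test that is told which one. When two are close to binding, it is asymptotically uniformly most powerful unbiased. We also obtain an exact test of the conditional instrumental variable model.
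\end{abstract}

\section{Introduction}

A binary variable $Z$ is an instrument for the effect of a treatment $D$ on a binary outcome $Y$ if it is independent of the unmeasured causes of $D$ and $Y$, and affects $Y$ only through $D$. These assumptions cannot be verified from data, but they can be refuted. Call each pair $j=(d,y)$ a cell, and write
\[
p_j=\pr(D=d,Y=y\mid Z=1),\quad q_j=\pr(D=d,Y=1-y\mid Z=0),\quad u_j=p_j+q_j .
\]
Pearl (1995) showed that the model implies
\begin{equation}\label{null}
u_j\le 1\quad\text{for every cell } j .
\end{equation}
These inequalities characterize the observed distributions allowed by the model when $D$ is binary (Balke \& Pearl, 1997; Bonet, 2001), and also when $D$ has any finite number of levels (Bhadane et al., 2025). If $Z$ is randomized, then $u_j>1$ determines the sign of the average controlled direct effect of $Z$ at treatment level $d$ (Cai et al., 2008).

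Ramsahai \& Lauritzen (2011) test \eqref{null} by a likelihood ratio. Wang, Robins \& Richardson (2017) reduce each inequality to a one-sided hypothesis for a $2\times2$ table. Their Theorem 1 states that, for binary $D$, testing each table at level $\alpha/2$ gives asymptotic size at most $\alpha$. That result leaves two gaps. Except at the six vertices of the null space, where two inequalities bind, it is a limit statement for a fixed distribution. Moreover, at all other boundary points the limiting size is only $\alpha/2$, so power is lost.

Other methods address one gap or the other. Song et al.\ (2024) obtain a conservative finite-sample test from a Kullback--Leibler confidence region. Bugni et al.\ (2026) prove that permutation tests are valid in finite samples for a broad class of two-sample hypotheses, including the instrumental variable model with monotonicity. General tests of moment inequalities discount slack constraints (Andrews \& Soares, 2010; Cox \& Shi, 2023), but outside normal models their level is guaranteed only asymptotically.

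This paper closes both gaps with one test. Theorem \ref{t1} gives a finite-sample form of the $\alpha/2$ rule. Theorem \ref{t2}, our main result, gives a valid p-value that lies between the unadjusted and the doubled Fisher p-value. Theorem \ref{t3} shows that its local limiting power cannot be improved. To our knowledge, no earlier test of \eqref{null} has been shown to be both valid in finite samples and efficient in this sense.

\section{Exact tests for the unconditional instrumental variable model}

Let $D$ take finitely many values, and suppose that the subjects are independent and identically distributed. We condition on the numbers $n\ge1$ and $m\ge1$ of subjects with $Z=1$ and $Z=0$, and put $N=n+m$ and $K=\min(n,m)$. A subject belongs to cell $(D,Y)$ if $Z=1$, and to cell $(D,1-Y)$ if $Z=0$. The cell counts $(x_j)$ and $(w_j)$ in the two arms are then independent multinomial vectors with probabilities $(p_j)$ and $(q_j)$. Let $\hat u_j=x_j/n+w_j/m$. Since $\sum_j\hat u_j=2$, at most one cell has $\hat u_j>1$; we call it the violated cell.

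We begin with the $\alpha/2$ rule. The theorems are proved in the Appendix.

\begin{theorem}\label{t1}
Let $0<\alpha\le1$. For each cell $j$, let $\phi_j(x_j,w_j)$ be a test of $u_j\le1$ with size at most $\alpha/2$. Suppose that either
\begin{enumerate}
\item[(a)] every $\phi_j$ is nonrandomized and nondecreasing in both arguments; or
\item[(b)] $K\ge6$, and every $\phi_j$ rejects only when $\hat u_j>1$.
\end{enumerate}
Then, under \eqref{null}, the probability that some $\phi_j$ rejects is at most $\alpha$.
\end{theorem}

Case (a) has no restriction on the sample sizes, and covers the Fisher and Fisher--Boschloo tests. Case (b) covers the exact tests allowed by Wang et al.\ (2017), whether monotone or not.

We now construct a more powerful test. For integers $0\le x\le n$ and $0\le w\le m$, the one-sided Fisher p-value of a cell with counts $(x,w)$ is
\[
F(x,w)=\sum_{i\ge x}\binom ni\binom{m}{x+m-w-i}\Big/\binom{N}{x+m-w}.
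\]
Put $F(x,w)=0$ if $x>n$ or $w>m$. The function $F$ is nonincreasing in both arguments.

If no cell is violated, set $P=1$. Otherwise let $j$ be the violated cell and $f=F(x_j,w_j)$. For each cell $k\ne j$, let
\[
r_k=\min\{r=0,1,2,\ldots:F(x_k+r,w_k+r)\le f\}.
\]
This is the number of subjects that cell $k$ would have to gain in each arm to become as significant as cell $j$. Define
\begin{equation}\label{pstar}
P^*=\max_{k\ne j}\ \max_{x_j\le s\le n-x_k,\ \ w_j\le t\le m-w_k}\{F(s,t)+F(n-s+r_k,\,m-t+r_k)\},
\end{equation}
where $s$ and $t$ are integers, and
\begin{equation}\label{pval}
P=(1-\eps)P^*+2\eps f,\qquad \eps=\min\{1,\,6(8/9)^K\}.
\end{equation}

\begin{theorem}\label{t2}
For all $n,m\ge1$, any number of treatment levels and all $0<\alpha\le1/2$, every distribution satisfying \eqref{null} has
\[
\pr(P\le\alpha)\le\alpha .
\]
Moreover, $f\le P\le2f$ whenever a cell is violated.
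\end{theorem}

A Fisher p-value can be below $1/2$ only in a violated cell; see Lemma \ref{lF}. Thus the new test rejects in every sample in which the $\alpha/2$ rule with Fisher's test rejects.

To see where the gain comes from, suppose first that only cells $j$ and $k$ are occupied. The problem is then two-sided, and the two terms in \eqref{pstar} are the two tails, combined as in Blaker (2000). In general, \eqref{pstar} considers every way of allocating the remaining subjects to $j$ or $k$. Allocating them to $j$ shrinks the first term, and allocating them to $k$ shrinks the second. When there are many such subjects, one term is always negligible and $P^*$ is close to $f$. The weight $\eps$ pays for the rare event that the rejection comes from a cell whose $u_j$ is not among the two largest. It is below $0.01$ once $K\ge55$.

\begin{remark}
The violated cell can be reported along with the rejection. Under any distribution, the probability of rejecting through a cell whose inequality is true is at most $\alpha$. Under \eqref{null} this is Theorem \ref{t2}. If instead $u_1>1$, then $\sum_{k\ne1}u_k<1$, and Lemma \ref{lone}(i) bounds the probability by $\alpha\sum_{k\ne1}u_k$. Conclusions about the signs of controlled direct effects therefore have the same error guarantee.
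\end{remark}

We next consider power. Fix the number of cells, and consider a sequence of sample sizes and distributions with $K\to\infty$. We call the sequence local if there are two cells, labelled 1 and 2, such that $u_2=\max_{k\ne1}u_k$ and
\[
p_1\to\theta\in(0,1),\qquad \frac{u_1-1}{\sigma}\to h\in\mathbb R,\qquad \frac{2-u_1-u_2}{\sigma}\to g\in[0,\infty],
\]
where $\sigma^2=\theta(1-\theta)(1/n+1/m)$. Here $h$ measures the violation and $g$ the distance from a vertex. Near any fixed boundary point at which only one inequality binds, $g=\infty$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Define $c_g$ and $\pi$ by
\begin{equation}\label{im}
\Phi(-c_g)+\Phi(-c_g-g)=\alpha,\qquad \pi(h,g)=\Phi(h-c_g)+\Phi(-h-g-c_g).
\end{equation}
The constant $c_g$ decreases strictly from $z_{\alpha/2}$ at $g=0$ to $z_\alpha$ at $g=\infty$.

\begin{theorem}\label{t3}
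Let $0<\alpha<1/2$, and fix a local sequence.
\begin{enumerate}
\item[(1)] The probability that $P\le\alpha$ converges to $\pi(h,g)$.
\end{enumerate}
Now let $h>0$, and let $\phi$ be any sequence of tests whose size under \eqref{null} has upper limit at most $\alpha$. Let $\bar\beta$ be the upper limit of its power along the local sequence.
\begin{enumerate}
\item[(2)] If $g=\infty$, then $\bar\beta\le\pi(h,\infty)=\Phi(h-z_\alpha)$.
\item[(3)] If $g<\infty$ and $\bar\beta>\pi(h,g)$, then there is another local sequence with the same $h$ and $g$ along which the power of $\phi$ has lower limit below $\pi(h,g)$. There is also a local sequence of alternatives along which its power has lower limit below $\alpha$.
\end{enumerate}
\end{theorem}

Away from the vertices, therefore, multiplicity costs nothing asymptotically. Near a vertex, a competing test can gain power against one inequality only by losing power against the other and becoming biased. Since $\pi(h,g)>\alpha$ for $h>0$, our test is asymptotically uniformly most powerful among locally unbiased tests. The limiting power of the $\alpha/2$ rule is \eqref{im} with $z_{\alpha/2}$ in place of $c_g$, which is strictly smaller whenever $g>0$.

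\begin{remark}
The first equation in \eqref{im} is that of the classical test of an interval hypothesis for a normal mean (Hodges \& Lehmann, 1954). It also defines the critical value of Imbens \& Manski (2004) for partially identified parameters; see Stoye (2009). Our contribution is to attain this critical value with a test whose level holds in every finite sample.
\end{remark}

\section{Exact tests for the conditional instrumental variable model}

Suppose that $Z$ is claimed to be an instrument only given a covariate $V$ with $L$ levels. The null hypothesis is then that \eqref{null} holds within each level. For binary $D$, Wang et al.\ (2017) apply a one-sided version of the test of Gail \& Simon (1985) to each of the four cells at level $\alpha/4$. Theorem \ref{t2} allows a single test at level $\alpha$.

Let $P_v$ be the p-value \eqref{pval} computed from the subjects with $V=v$, with $P_v=1$ if either arm is empty. Put
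\[
T=\sum_{v=1}^L\big[\Phi^{-1}\{1-\min(P_v,1/2)\}\big]^2 .
\]

\begin{corollary}
Let $0<\alpha<1/2$, and let $\xi_1,\ldots,\xi_L$ be independent standard normal variables. The test that rejects when $T$ exceeds the upper $\alpha$ quantile of $\sum_v\max(\xi_v,0)^2$ has size at most $\alpha$ under the conditional model, for all sample sizes.
\end{corollary}

\begin{proof}
Given the values of $(Z,V)$ for all subjects, the $P_v$ are independent. By Theorem \ref{t2}, the $v$th term of $T$ is stochastically no larger than $\max(\xi_v,0)^2$.
\end{proof}

\begin{remark}
Suppose that $L$ is fixed and each stratum follows a local sequence with $g=\infty$. By the proof of Theorem \ref{t3}, each of the four Gail--Simon statistics is then asymptotically a sum of some of the terms of $T$. Hence the new test compares a statistic that is at least as large with a smaller critical value. We do not claim such an ordering when some strata are near a vertex.
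\end{remark}

\section{The gain in power}

Theorem \ref{t3} reduces the problem to observing $S\sim N(h,1)$ and testing $-g\le h\le0$. In this experiment the $\alpha/2$ rule, the refined test of Cox \& Shi (2023) and our test all reject when $\max(S,-S-g)$ exceeds a constant. The constants are $z_{\alpha/2}$, $z_{\alpha\Phi(g/2)}$ and $c_g$, and are shown in Table \ref{tab}.

The last is strictly the smallest for $0<g<\infty$. Indeed, strict log-concavity of $\Phi$ gives $\Phi(-c-g)/\Phi(-c)<\Phi(-g/2)/\Phi(g/2)$ for $c>0$. At $c=z_{\alpha\Phi(g/2)}$ this says that $\Phi(-c)+\Phi(-c-g)<\alpha$.

\begin{table}[ht]
\centering
\caption{Limiting critical values at $\alpha=0.05$}\label{tab}
\medskip
\begin{tabular}{lccccc}
 & $g=0$ & $g=0.5$ & $g=1$ & $g=2$ & $g=\infty$\\[3pt]
Wang et al.\ (2017) & 1.96 & 1.96 & 1.96 & 1.96 & 1.96\\
Cox \& Shi (2023) & 1.96 & 1.88 & 1.82 & 1.73 & 1.64\\
Test based on $P$ & 1.96 & 1.77 & 1.68 & 1.65 & 1.64
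\end{tabular}
\end{table}

When $g=\infty$, the sample size needed for $80\%$ power is asymptotically $21\%$ smaller than under the $\alpha/2$ rule.

For a finite example that can be checked by hand, let $n=m=100$, $(x_j)=(100,0,0,0)$ and $(w_j)=(5,35,30,30)$. Then
\[
f=F(100,5)=\frac{100\cdot99\cdot98\cdot97\cdot96}{200\cdot199\cdot198\cdot197\cdot196}\approx0.0297,
\]
so the doubled p-value is about $0.059$. Here $r_k\ge33$ for each other cell, and $s=100$ in \eqref{pstar}. The second term vanishes unless $t\ge r_k$, in which case the first is at most $2^{-33}$. Since $\eps<5\times10^{-5}$, we obtain $P\approx0.030$, and the model is rejected at the $0.05$ level.

\section{Discussion}

Finite-sample validity and first-order efficiency can be had together when testing \eqref{null}. The test needs only hypergeometric tail probabilities, with no simulation and no search over a continuous nuisance parameter.

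For an instrument with $M$ levels, the inequalities of Pearl (1995) for a binary outcome are \eqref{null} applied to each of the $M(M-1)/2$ pairs of levels. A Bonferroni correction of the corresponding p-values \eqref{pval} gives an exact test, for which we make no claim of optimality.

Three limitations remain. Theorem \ref{t3} does not cover sequences with $p_1$ tending to 0 or 1. The sample-by-sample dominance in Theorem \ref{t2} is over the rule based on Fisher's test, and need not extend to the Fisher--Boschloo rule. Finally, we do not know whether Theorem \ref{t2} remains true with $\eps=0$.

\section*{Appendix}

\subsection*{Two lemmas}

\begin{lemma}\label{lone}
Let $x\sim\mathrm{Bin}(n,p)$ and $w\sim\mathrm{Bin}(m,q)$ be independent, with $u=p+q\le1$. Let $\phi(x,w)$ be a test whose rejection probability $\beta(p,q)$ is at most $a$ on the line $p+q=1$.
\begin{enumerate}
\item[(i)] If $\phi$ is nonrandomized and nondecreasing, and $a\le1/2$, then $\beta(p,q)\le au$.
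\item[(ii)] If $\phi=0$ unless $x/n+w/m>1$, then $\beta(p,q)\le a\{u(2-u)\}^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume $p,q>0$.

For (i) we use an inequality from reliability theory (Barlow \& Proschan, 1975, Ch.~4). If $E$ is an increasing event for independent Bernoulli variables with success probabilities $\eta_i$, and $\gamma\ge1$, then replacing every $\eta_i$ by $\eta_i^\gamma$ gives $E$ probability at most $\pr(E)^\gamma$. This follows by induction on the number of variables. If $b_1\ge b_0$ are the probabilities of $E$ given the two values of the last variable, the inductive step is
\[
\eta^\gamma b_1^\gamma+(1-\eta^\gamma)b_0^\gamma\le\{\eta b_1+(1-\eta)b_0\}^\gamma .
\]
It holds because the increment of $z^\gamma$ over an interval of length $(1-\eta)b_0$ is at least as large starting from $\eta b_1$ as from $\eta b_0$.

Choose $\gamma\ge1$ with $p^{1/\gamma}+q^{1/\gamma}=1$. By convexity $u\ge2^{1-\gamma}$. Hence
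\[
\beta(p,q)\le\beta(p^{1/\gamma},q^{1/\gamma})^\gamma\le a^\gamma\le a2^{1-\gamma}\le au .
\]

For (ii), choose $\lambda\ge0$ so that the probabilities given by $\mathrm{logit}\,p'=\mathrm{logit}\,p+\lambda/n$ and $\mathrm{logit}\,q'=\mathrm{logit}\,q+\lambda/m$ satisfy $p'+q'=1$. The log likelihood ratio of $(p,q)$ to $(p',q')$ is a constant minus $\lambda(x/n+w/m)$. Where $x/n+w/m\ge1$, it is therefore at most its mean under $(p',q')$. Writing $I$ for the Bernoulli Kullback--Leibler divergence, which is nonnegative and jointly convex, this mean is
\[
-nI(p',p)-mI(q',q)\le-2K\,I(1/2,u/2)=K\log\{u(2-u)\}.
\]
Thus $\beta(p,q)\le\{u(2-u)\}^K\beta(p',q')$.
\end{proof}

We use two published facts. A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin \& Mikhailov, 1982), so it is asymptotically normal when its variance diverges. Such a sum has a median equal to the floor or the ceiling of its mean (Jogdeo \& Samuels, 1968).

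The quantity $F(x,w)$ is $\pr(H\ge x)$ for a hypergeometric variable $H$ with
\begin{equation}\label{mom}
x-E(H)=\frac{nm}{N}\Big(\frac xn+\frac wm-1\Big),\qquad
\mathrm{var}(H)=\frac{nm}{N-1}\,\bar\theta(1-\bar\theta),\qquad \bar\theta=\frac{x+m-w}{N}.
\end{equation}

\begin{lemma}\label{lF}
The function $F$ is nonincreasing in each argument, and $F(x,w)\ge1/2$ if $x/n+w/m\le1$. For $1\le x\le s\le n$ and $1\le w\le t\le m$,
\begin{equation}\label{decay}
F(s,t)\le F(x,w)^{1+(s-x)/n+(t-w)/m}.
\end{equation}
\end{lemma}

\begin{proof}
The bound $1/2$ follows from \eqref{mom} and the fact about medians.

Let $U_{(i)}$ and $U'_{(i)}$ be the order statistics of independent uniform samples of sizes $n$ and $m$, with $U_{(0)}=U'_{(0)}=0$. For $w\ge1$, we have $U_{(x)}<U'_{(m-w+1)}$ exactly when at least $x$ of the $x+m-w$ smallest pooled observations come from the first sample. Reflecting the second sample gives
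\[
F(x,w)=\pr(U_{(x)}+U'_{(w)}\le1),
\]
as in Altham (1969); this also holds for $w=0$. Monotonicity follows, as does symmetry between the two arms.

For $w\ge1$, $F(\cdot,w)$ is the upper tail of the number of points of the first sample below $U'_{(m-w+1)}$. This number has mass function
\[
\binom{i+m-w}{i}\binom{n-i+w-1}{n-i}\Big/\binom Nn\qquad(i=0,\ldots,n),
\]
which is a product of log-concave sequences. Its tail is therefore log-concave. Since $F(0,w)=1$,
\[
F(s,w)\le F(x,w)^{s/x}\le F(x,w)^{1+(s-x)/n}.
\]
By symmetry $F(s,t)\le F(s,w)^{1+(t-w)/m}$, and \eqref{decay} follows.
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}

In case (a), Lemma \ref{lone}(i) bounds the probability by $(\alpha/2)\sum_ju_j=\alpha$.

In case (b), let $\rho(u)=\{u(2-u)\}^6$ and order the cells so that $u_1\ge u_2\ge\cdots$. By Lemma \ref{lone}(ii), and since $\rho(u_1)\le1$, it suffices to show that $\sum_{k\ge2}\rho(u_k)\le1$. Put $v=1-u_2$; the case $v=0$ is trivial. We have $\sum_{k\ge3}u_k\le2v$, and $u_k\le\min(2v,1-v)\le2/3$ for $k\ge3$. Also, $\rho(u)/u$ increases on $(0,2/3]$.

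If $v\le1/3$, then $\sum_{k\ge3}\rho(u_k)\le\rho(2v)$, and we need
\[
\{4v(1-v)\}^6\le1-(1-v^2)^6 .
\]
After division by $v^2$, the left side increases and the right side decreases on $(0,1/3]$. The inequality holds at $v=1/3$ because $(8/9)^6<1/2$.

If $v\ge1/3$, then
\[
\sum_{k\ge2}\rho(u_k)\le\rho(1-v)\Big(1+\frac{2v}{1-v}\Big)=(1-v)^5(1+v)^7 .
\]
This decreases for $v\ge1/6$, and equals $2(8/9)^6<1$ at $v=1/3$. \qed

\subsection*{Proof of Theorem \ref{t2}}

By monotonicity of $F$, each term in \eqref{pstar} is at most $f$, and the first equals $f$ at $(s,t)=(x_j,w_j)$. Hence $f\le P^*\le2f$ and $f\le P\le2f$. If $\eps=1$, then $P=2f$ when a cell is violated, and validity follows from Theorem \ref{t1}(a). We therefore assume $\eps=6(8/9)^K<1$.

Order the cells so that $1\ge u_1\ge u_2\ge\cdots$, and put $\Delta=2-u_1-u_2=\sum_{k\ge3}u_k$. Let $R_k$ be the event that cell $k$ is violated and $P\le\alpha$. We shall prove that
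\begin{equation}\label{two}
\sum_{k\ge3}\pr(R_k)\le\frac{\alpha\eps\Delta}4,\qquad
\pr(R_1\cup R_2)\le\alpha\Big(1-\frac{\eps\Delta}4\Big).
\end{equation}
Adding these gives the theorem.

\emph{Step 1: the small cells.} On $R_k$ we have $\hat u_k>1$ and $F(x_k,w_k)\le\alpha$. For $k\ge3$ we have $u_k\le2/3$. Since $K\ge2$, the function $u^{K-1}(2-u)^K$ increases on $[0,2/3]$. Lemma \ref{lone}(ii) gives
\[
\pr(R_k)\le\alpha\{u_k(2-u_k)\}^K\le\alpha u_k\,\tfrac32(8/9)^K=\alpha\eps u_k/4 .
\]
This proves the first bound in \eqref{two}.

\emph{Step 2: a latent $2\times2$ table.} Since $u_1,u_2\le1$, $p_1+p_2\le1$ and $q_1+q_2\le1$, we can choose $\theta$ with
\[
\max(p_1,q_2)\le\theta\le\min(1-p_2,1-q_1).
\]
Mark all subjects in cell 1 with $+$ and all subjects in cell 2 with $-$. Mark the others independently at random, so that the overall probability of $+$ is $\theta$ when $Z=1$ and $1-\theta$ when $Z=0$. The choice of $\theta$ makes this possible. The numbers of $+$ marks in the two arms are independent variables $X\sim\mathrm{Bin}(n,\theta)$ and $W\sim\mathrm{Bin}(m,1-\theta)$.

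We may generate the counts as follows. Independently of $(X,W)$, draw four independent infinite lists of cells, one for each arm and mark, each consisting of independent draws from the distribution of the cell given that arm and mark. Then take the first $X$, $n-X$, $W$ and $m-W$ entries of the respective lists. A list belonging to a mark of probability zero is never used.

Condition on the lists and on $\delta=X-W$, and write $\pr'$ for the conditional probability. All cell counts are now functions of $X$; write $x_k(i)$, $w_k(i)$ and $\hat u_k(i)$ for the values when $X=i$. The variable $X$ is hypergeometric with mean $\mu=n(m+\delta)/N$, and for $i$ in its support
\begin{equation}\label{tails}
\pr'(X\ge i)=F(i,i-\delta),\qquad \pr'(X\le i)=F(n-i,m-i+\delta).
\end{equation}
The second identity also holds below the support, where both sides vanish.

Define
\[
A(i)=\frac in+\frac{i-\delta}m-\hat u_1(i),\qquad B(i)=\frac{n-i}n+\frac{m-i+\delta}m-\hat u_2(i).
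\]
These count the subjects outside cells 1 and 2 with mark $+$ and mark $-$ respectively, each weighted by the reciprocal of the size of its arm. Both lie in $[0,2]$, $A$ is nondecreasing and $B$ is nonincreasing. Put
\[
A_0=A(\lceil\mu\rceil),\qquad B_0=B(\lfloor\mu\rfloor),\qquad C=(A_0+B_0)/4\in[0,1].
\]
Given $\delta$ alone, the expectation of $A(i)$ is an affine nondecreasing function of $i$. Since $\lceil\mu\rceil\ge\mu=E(X\mid\delta)$ and the lists are independent of $(X,W)$, it follows that $E(A_0)\ge E\{A(X)\}=1-u_1$. Likewise $E(B_0)\ge1-u_2$, so $E(C)\ge\Delta/4$. The second bound in \eqref{two} will therefore follow from
\begin{equation}\label{goal}
\pr'(R_1\cup R_2)\le\alpha(1-\eps C).
\end{equation}

\emph{Step 3: two bounds on the conditional probability.} Let $i_1$ be the smallest value of $X$ at which $R_1$ occurs, and $i_2$ the largest at which $R_2$ occurs. If neither exists, \eqref{goal} is trivial. Otherwise
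\[
\pr'(R_1\cup R_2)\le\Pi=\pr'(X\ge i_1)+\pr'(X\le i_2),
\]
where a term is omitted if its index does not exist. Let $f_k=F\{x_k(i_k),w_k(i_k)\}\le\alpha\le1/2$. The construction is symmetric in the two cells, so we may assume that $i_1$ exists, and that $f_2\le f_1$ if $i_2$ exists. Below, $P^*$ and $r_2$ are evaluated at $X=i_1$.

Since $\hat u_1(i_1)>1$ and $A(i_1)\ge0$, we have $i_1/n+(i_1-\delta)/m>1$, that is, $i_1>\mu$. Also $A_0\le A(i_1)<1$. By \eqref{decay} and \eqref{tails},
\[
\pr'(X\ge i_1)\le f_1^{1+A(i_1)}\le f_12^{-A_0}\le f_1(1-A_0/2).
\]
If $i_2$ exists, then in the same way $i_2<\mu$ and $\pr'(X\le i_2)\le f_2(1-B_0/2)$. If it does not, we use only that $1-B_0/2\ge0$. In both cases
\begin{equation}\label{b1}
\Pi\le2f_1(1-C).
\end{equation}

We next show that
\begin{equation}\label{b2}
\Pi\le P^* .
\end{equation}
If $i_2$ does not exist, then $\Pi\le f_1\le P^*$. Otherwise let $r=i_1-i_2>0$. Lowering $X$ from $i_1$ to $i_2$ adds $r$ entries from each of the two lists with mark $-$. Hence $x_2(i_2)\le x_2(i_1)+r$ and $w_2(i_2)\le w_2(i_1)+r$, and
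\[
F\{x_2(i_1)+r,\,w_2(i_1)+r\}\le f_2\le f_1 .
\]
Thus $r_2\le r$, that is, $i_2\le i_1-r_2$. Put $(s,t)=(i_1,i_1-\delta)$. This pair is admissible in \eqref{pstar} for $k=2$, because the subjects marked $+$ include all of cell 1 and none of cell 2. By \eqref{tails},
\[
\Pi\le\pr'(X\ge i_1)+\pr'(X\le i_1-r_2)=F(s,t)+F(n-s+r_2,m-t+r_2)\le P^*.
\]

\emph{Step 4: conclusion.} The test rejects at $X=i_1$, so $\alpha\ge(1-\eps)P^*+2\eps f_1$. Multiplying by $1-C$ and using \eqref{b1} and \eqref{b2} gives
\[
\alpha(1-C)\ge(1-\eps)(1-C)\Pi+\eps\Pi=\{1-(1-\eps)C\}\Pi .
\]
The factor in braces is positive, and $1-C\le(1-\eps C)\{1-(1-\eps)C\}$. Hence $\Pi\le\alpha(1-\eps C)$, which proves \eqref{goal}. \qed

\subsection*{Proof of Theorem \ref{t3}}

\emph{Step 1: the limit of $P$ along a sequence of tables.} Write $\ell(s,t)=(s/n+t/m-1)/\sigma$. By \eqref{mom}, Chebyshev's inequality and asymptotic normality, the following hold for sequences of nonnegative integers $(s,t)$.
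\begin{enumerate}
\item[(C)] If $\ell(s,t)\to\infty$ then $F(s,t)\to0$, and if $\ell(s,t)\to-\infty$ then $F(s,t)\to1$.
\item[(N)] If $\ell(s,t)\to y\in\mathbb R$, and $s/n$ tends to $\theta$ or $1-\theta$, then $F(s,t)\to\Phi(-y)$.
\end{enumerate}
Consider a deterministic sequence of tables in which $x_j/n$ tends to $\theta$ or $1-\theta$, $\ell(x_j,w_j)\to z\in(0,\infty)$, and
\[
G_k=(2-\hat u_j-\hat u_k)/\sigma\to g_k\in[0,\infty]\qquad(k\ne j).
\]
We claim that
\begin{equation}\label{lim}
P\to\Phi(-z)+\Phi(-z-\min\nolimits_{k\ne j}g_k).
\end{equation}

By (N), $f\to\Phi(-z)<1/2$. Fix $k$ and put $y_k=\ell(x_k+r_k,w_k+r_k)$, which is bounded below by (C). For admissible $(s,t)$, let $\gamma=\ell(s,t)-\ell(x_j,w_j)$, so that $0\le\gamma\le G_k$. The two terms in \eqref{pstar} are values of $F$ at points where $\ell$ equals
\[
\ell(x_j,w_j)+\gamma\qquad\text{and}\qquad y_k+G_k-\gamma .
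\]

Suppose that $g_k=\infty$. Every subsequence has a further subsequence along which $\gamma\to\infty$ or $G_k-\gamma\to\infty$. By (C), one term then tends to zero, while the other is at most $f$. The maximum over $(s,t)$ is at least $f$, so it tends to $\Phi(-z)$.

Suppose that $g_k<\infty$. Then $(x_j+x_k)/n\to1$. Adding one subject to each arm of a cell raises $\ell$ by $\sigma/\{\theta(1-\theta)\}\to0$, so (N) and monotonicity give $y_k\to z$. By (N) again, the sum of the two terms is
\[
\Phi(-z-\gamma)+\Phi(-z-G_k+\gamma)+o(1),
\]
uniformly over admissible $(s,t)$. Because $z>0$, the leading expression is convex in $\gamma$ on $[0,G_k]$. It takes the same value at the two endpoints, and $\gamma=0$ is attained. The maximum therefore tends to $\Phi(-z)+\Phi(-z-g_k)$. Since $\eps\to0$, \eqref{lim} follows.

\emph{Step 2: proof of (1).} Along a local sequence, $(\hat u_1-1)/\sigma$ converges in distribution to $S\sim N(h,1)$, and $x_1/n\to\theta$ in probability.

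If $g=\infty$, each $(2-\hat u_1-\hat u_k)/\sigma$ with $k\ne1$ has diverging mean and bounded variance. It tends to infinity in probability, so with probability tending to one no cell other than 1 is violated.

If $g<\infty$, then $2-\hat u_1-\hat u_2$ is a sum of two binomial proportions with mean $O(\sigma)$ and variance $O(\sigma/K)=o(\sigma^2)$. Thus $(2-\hat u_1-\hat u_2)/\sigma\to g$ in probability. It follows that $(\hat u_2-1)/\sigma$ converges jointly to $-S-g$, that $x_2/n\to1-\theta$, and that $\hat u_k\to0$ for $k\ge3$.

In both cases, pass to an almost sure representation and apply \eqref{lim}. The indicator of $P\le\alpha$ converges almost surely to that of $\max(S,-S-g)\ge c_g$. This event has probability $\pi(h,g)$.

\emph{Step 3: proof of (2) and (3).} Let $h_*=(u_1-1)/\sigma$. For real $\tau$, define the distribution $Q_\tau$ by replacing $(p_1,q_1)$ with
\[
\{p_1+(\tau-h_*)\sigma m/N,\ \ q_1+(\tau-h_*)\sigma n/N\},
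\]
and rescaling the other cell probabilities proportionally within each arm. This is well defined for large $K$, and the rescaling factors tend to one. The original distribution is $Q_{h_*}$, and $u_1=1+\tau\sigma$ under $Q_\tau$.

The distribution $Q_0$ satisfies \eqref{null}, since $u_1=1$ leaves a total of 1 for the other cells. Under $Q_\tau$, the largest of $(u_k-1)/\sigma$ over $k\ne1$ tends to $-\tau-g$. Hence $Q_\tau$ eventually satisfies \eqref{null} if $-g<\tau<0$. It is a local sequence of alternatives if $\tau>0$, or if $\tau<-g$. In the latter case cells 1 and 2 exchange roles and the parameters are $(-\tau-g,g)$.

The log likelihood ratio of $Q_\tau$ to $Q_0$ depends only on the binomial counts $(x_1,w_1)$. Under $Q_0$, a Taylor expansion shows that it equals
\[
\tau(\hat u_1-1)/\sigma-\tau^2/2+o_p(1),
\]
uniformly for bounded $\tau$. Choose a subsequence along which the power of $\phi$ tends to $\bar\beta$, and along which $\{\phi,(\hat u_1-1)/\sigma\}$ converges in distribution under $Q_0$, say to $(\phi_\infty,S)$. By Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), the power of $\phi$ under $Q_\tau$ converges to
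\[
\beta(\tau)=E\{\phi_\infty\exp(\tau S-\tau^2/2)\},
\]
and the same holds along convergent sequences of $\tau$. Thus $\beta(h)=\bar\beta$. The function $\beta$ is the power function of the test $E(\phi_\infty\mid S)$ based on $S\sim N(\tau,1)$. It is continuous, so $\beta(\tau)\le\alpha$ for all real $\tau$ with $-g\le\tau\le0$.

The Neyman--Pearson lemma gives $\beta(h)\le\Phi(h-z_\alpha)$, which proves (2).

Now let $g<\infty$. Consider testing the equal mixture of $\tau=0$ and $\tau=-g$ against the equal mixture of $\tau=h$ and $\tau=-h-g$. The likelihood ratio is proportional to $\cosh\{(h+g/2)y\}/\cosh(gy/2)$, where $y=S+g/2$, and so increases with $|y|$. The most powerful level-$\alpha$ test therefore rejects when $\max(S,-S-g)\ge c_g$, and
\[
\beta(h)+\beta(-h-g)\le2\pi(h,g).
\]
If $\bar\beta>\pi(h,g)$, then $\beta(-h-g)<\pi(h,g)$, which is the first claim of (3).

The same test is uniformly most powerful unbiased for $-g\le\tau\le0$ (Lehmann \& Romano, 2005, \S4.2). Hence $\bar\beta>\pi(h,g)$ also implies that $\beta(\tau)<\alpha$ for some $\tau\notin[-g,0]$, which is the second claim. \qed

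\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altham, P. M. E. (1969). Exact Bayesian analysis of a $2\times2$ contingency table, and Fisher's ``exact'' significance test. \emph{J. R. Statist. Soc.} B 31, 261--9.

Andrews, D. W. K. \& Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} 78, 119--57.

Balke, A. \& Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Am. Statist. Assoc.} 92, 1171--6.

Barlow, R. E. \& Proschan, F. (1975). \emph{Statistical Theory of Reliability and Life Testing}. New York: Holt, Rinehart and Winston.

Bhadane, S., Mooij, J. M., Boeken, P. \& Zoeter, O. (2025). Revisiting the Berkeley admissions data: statistical tests for causal hypotheses. arXiv:2502.10161.

Blaker, H. (2000). Confidence curves and improved exact confidence intervals for discrete distributions. \emph{Can. J. Statist.} 28, 783--98.

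Bonet, B. (2001). Instrumentality tests revisited. In \emph{Proc. 17th Conf. Uncertainty in Artificial Intelligence}. arXiv:1301.2258.

Bugni, F. A., Canay, I. A. \& Kim, D. (2026). Permutation tests for compatibility. arXiv:2612.27481.

Cai, Z., Kuroki, M., Pearl, J. \& Tian, J. (2008). Bounds on direct effects in the presence of confounded intermediate variables. \emph{Biometrics} 64, 695--701.

Cox, G. \& Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Rev. Econ. Stud.} 90, 201--28.

Gail, M. \& Simon, R. (1985). Testing for qualitative interactions between treatment effects and patient subsets. \emph{Biometrics} 41, 361--72.

Hodges, J. L. \& Lehmann, E. L. (1954). Testing the approximate validity of statistical hypotheses. \emph{J. R. Statist. Soc.} B 16, 261--8.

Imbens, G. W. \& Manski, C. F. (2004). Confidence intervals for partially identified parameters. \emph{Econometrica} 72, 1845--57.

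Jogdeo, K. \& Samuels, S. M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.} 39, 1191--5.

Lehmann, E. L. \& Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. New York: Springer.

Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. In \emph{Proc. 11th Conf. Uncertainty in Artificial Intelligence}, pp.\ 435--43.

Ramsahai, R. R. \& Lauritzen, S. L. (2011). Likelihood analysis of the binary instrumental variable model. \emph{Biometrika} 98, 987--94.

Song, Y., Guo, F. R., Chan, K. C. G. \& Richardson, T. S. (2024). The categorical instrumental variable model: characterization, partial identification, and statistical inference. arXiv:2405.09510.

Stoye, J. (2009). More on confidence intervals for partially identified parameters. \emph{Econometrica} 77, 1299--315.

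van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge: Cambridge University Press.

Vatutin, V. A. \& Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Prob. Appl.} 27, 734--43.

Wang, L., Robins, J. M. \& Richardson, T. S. (2017). On falsification of the binary instrumental variable model. \emph{Biometrika} 104, 229--36.

\endgroup
\end{document}
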